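\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimB}{\dim_{\mathrm{B}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

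\title[Coincidence of dimensions: an elementary proof]{An elementary proof of Feng's theorem on the coincidence of the Hausdorff and box dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact invariant set of an expanding diagonal toral endomorphism, coded by a subshift with weak specification. A theorem of Z.~Feng compares three properties of $K$: equality of its Hausdorff and box dimensions, existence of a gauge function giving it positive finite measure, and full dimension of its measure of maximal entropy. We prove this theorem by direct covering and counting arguments. Neither the Kenyon--Peres variational principle nor the weighted thermodynamic formalism is needed. The same proof shows that the first two properties are equivalent for any number of distinct eigenvalues, which Feng obtained for at most two eigenvalues and for Bedford--McMullen sponges.
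\end{abstract}

\maketitle

\section{Introduction}

Compact invariant sets of a conformal expanding toral endomorphism satisfy
\begin{equation}\label{A}\tag{A}
\dimH K=\dimB K,
\end{equation}
as Furstenberg \cite{Furstenberg} discovered. Without conformality this equality is exceptional, and one would like to know what it says about $K$. We consider the endomorphism of $\bbT^d$ given by an integer matrix
\[
\Lambda=\diag(m_1,\dots,m_d),\qquad m_1\ge\dots\ge m_d\ge2,
\]
and denote its distinct eigenvalues by $n_1>\dots>n_s$. Put $\calA=\prod_{j=1}^d\{0,\dots,m_j-1\}$, and code the torus by
\[
R\colon\calA^\bbN\to\bbT^d,\qquad R(x)=\sum_{k\ge1}\Lambda^{-k}x_k .
\]
Our sets are $K=R(X)$, where $X\subset\calA^\bbN$ is a \emph{subshift}: a nonempty closed set that the left shift $\sigma$ maps into itself. When $X=\calD^\bbN$ with $\calD\subset\calA$, the set $K$ is a \emph{Bedford--McMullen carpet} ($d=2$) or \emph{sponge} ($d\ge3$).

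A \emph{gauge function} is a continuous nondecreasing $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, and $\calH^\varphi$ is the corresponding Hausdorff measure. We also admit $\varphi\equiv1$, so that $r^\alpha$ is a gauge for every $\alpha\ge0$ and finite orbits are not exceptions below. The second property of interest is
\begin{equation}\label{B}\tag{B}
0<\calH^\varphi(K)<\infty\quad\text{for some gauge function }\varphi .
\end{equation}

The dimensions of carpets were found by Bedford \cite{Bedford} and McMullen \cite{McMullen}, and those of sponges by Kenyon and Peres \cite{KP}. For carpets, the equivalence of \eqref{A} and \eqref{B} is due to Bedford and Mandelbrot and to Gatzouras and Lalley \cite{LG}; see \cite[Proposition 2]{Peres}. Peres \cite{Peres} showed that a carpet violating \eqref{A} has infinite Hausdorff measure in its dimension. Recently Qiu and Wang \cite{QW} extended his theorem to all subshifts with weak specification, using the weighted thermodynamic formalism of D.-J.~Feng \cite{DJFeng}.

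Let $\calL(X)$ be the set of finite words occurring in $X$, including the empty word. \emph{Weak specification} means that there is $p\in\bbN$ with the following property: any $I,J\in\calL(X)$ can be joined to a word $IWJ\in\calL(X)$ with $|W|\le p$. In that case $X$ has a unique measure of maximal entropy $\mu$, and the third property is
\begin{equation}\label{C}\tag{C}
\dimH R\mu=\dimH K .
\end{equation}
Here $R\mu=\mu\circ R^{-1}$, and $\dimH R\mu=\inf\{\dimH F\colon F\text{ Borel},\ R\mu(F)>0\}$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{Z.~Feng \cite[Theorem 1.1]{ZFeng}}]\label{thm:main}
Suppose that $X$ satisfies weak specification, and let $K=R(X)$.
\begin{enumerate}[(i)]
\item If \eqref{A} holds, then $0<\calH^{\dimH K}(K)<\infty$; in particular \eqref{B} holds.
\item If \eqref{B} holds, then so does \eqref{C}.
\item For $s\le2$, the properties \eqref{A}, \eqref{B} and \eqref{C} are equivalent.
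\item For each $s\ge3$, some Bedford--McMullen sponge satisfies \eqref{C} but not \eqref{A}.
\end{enumerate}
\end{theorem}

The proof in \cite{ZFeng} rests on the Ledrappier--Young formula and the variational principle of \cite{KP}, and on the relative variational principle and the description of the measure of full dimension in \cite{DJFeng}. We use none of these. Apart from textbook facts such as Birkhoff's theorem, our only input is Proposition~\ref{prop:mme} on the measure $\mu$, which underlies the very statement of \eqref{C}.

We compare each property with one counting condition. Let $\tau_i$ erase from a digit all coordinates with $m_j>n_i$, and let it act letter by letter on words and sequences. Put $X_i=\tau_i(X)$ and $N_i(J)=\#\{I\in\calL(X)\colon\tau_iI=J\}$. We say that $X$ has \emph{uniform fibers} if, for some constant $C$,
\begin{equation}\label{U}\tag{U}
N_i(J')\le C\,N_i(J)\quad\text{for all $i$ and all $J,J'\in\calL(X_i)$ with }|J|=|J'| .
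\end{equation}
The mass distribution principle shows at once that \eqref{U} implies \eqref{A}, \eqref{B} and \eqref{C}. There are three converses. If \eqref{U} fails, a cover using just two scales shows that \eqref{A} fails. Under \eqref{B}, we take an efficient cover and replace a word $J$ by a word $J'$ in the addresses of its members. This multiplies the covered mass by $N_i(J')/N_i(J)$ at bounded cost, so the ratio must be bounded. Under \eqref{C} with $s=2$, McMullen's weights give a moment bound for $\tau_2\mu$, which the ergodic theorem turns into \eqref{U}.

The replacement argument is indifferent to the value of $s$, so we obtain the following as well.

\begin{theorem}\label{thm:all}
Suppose that $X$ satisfies weak specification, and let $K=R(X)$. For every $s$, the properties \eqref{A}, \eqref{B} and \eqref{U} are equivalent.
\end{theorem}

The equivalence of \eqref{A} and \eqref{U} is part of \cite[Theorem 3.1]{ZFeng}. For $s\ge3$, that of \eqref{A} and \eqref{B} is proved in \cite[Theorem 1.2]{ZFeng} for sponges, by means of the central limit theorem, and is left open there for subshifts. We have not found the general case in the literature. The closest result is that of \cite{QW}, which concerns the gauge $r^{\dimH K}$ and explicit perturbations of it; we neither use nor reprove it.

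Section~\ref{sec:prelim} sets up the symbolic model. Parts (i), (ii) and (iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}, and Theorem~\ref{thm:all} in Section~\ref{sec:B}. Section~\ref{sec:ex} treats part (iv).

\section{Preliminaries}\label{sec:prelim}

From now on $X$ satisfies weak specification with constant $p$. The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $\Lambda$, $X$ and, in Section~\ref{sec:B}, the gauge. They never depend on the words or scales under consideration.

\subsection{Words}
We write $\calL_n(X)$ for the words of length $n$ in $\calL(X)$, and $x|_a^c=x_{a+1}\cdots x_c$. The cylinder $[I]$ consists of all sequences in the full shift beginning with $I$, and we abbreviate $\mu([I])$ to $\mu(I)$.

\begin{lemma}\label{lem:glue}
\begin{enumerate}[(i)]
\item If $I\in\calL(X)$ and $z\in X$, then $IWz\in X$ for some $W$ with $|W|\le p$.
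\item Let $I_1,I_2,\dots$ be finitely or infinitely many words of $\calL(X)$. Mark off consecutive blocks of positions, of lengths $|I_1|+p,\ |I_2|+p,\dots$. Then there is $x\in X$ whose $j$-th block contains $I_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A single $W$ joins $I$ to infinitely many prefixes of $z$, and $X$ is closed.
(ii) Having filled $j-1$ blocks with a word of $\calL(X)$, append $WI_j$ with $|W|\le p$, and extend within $\calL(X)$ to the end of the $j$-th block.
\end{proof}

In (ii), the word $I_j$ occupies one of $p+1$ places in its block, and that block depends only on $I_1,\dots,I_j$.

\subsection{Measures of maximal entropy}
The next result is \cite[Theorem 5.5]{DJFeng} for the constant potential. It extends theorems of Parry \cite{Parry} and Bowen \cite{Bowen}.

\begin{proposition}\label{prop:mme}
A subshift $Y$ with weak specification has a unique measure of maximal entropy. This measure is ergodic, and the mass of each $I\in\calL(Y)$ is comparable to $e^{-|I|h(Y)}$, where $h(Y)$ is the topological entropy. In particular, $\#\calL_n(Y)$ is comparable to $e^{nh(Y)}$.
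\end{proposition}

Each $X_i$ inherits weak specification from $X=X_1$. Let $h_i=h(X_i)$ and $h=h_1$. On $X_i$ we have two ergodic measures: its measure of maximal entropy $\mu_i$, and $\nu_i=\tau_i\mu$. Since $N_i(JJ')\le N_i(J)N_i(J')$, for words of $\calL(X_i)$ we have
\begin{equation}\label{eq:nu}
\nu_i(J)\approx N_i(J)e^{-|J|h}\qquad\text{and}\qquad \nu_i(JJ')\lesssim\nu_i(J)\nu_i(J').
\end{equation}
As $\nu_i$ is a probability measure and $\#\calL_n(X_i)\approx e^{nh_i}$, condition \eqref{U} is equivalent to
\begin{equation}\label{eq:U}
\nu_i(J)\approx e^{-|J|h_i}\quad\text{for all $i$ and all }J\in\calL(X_i).
\end{equation}

\subsection{Approximate cubes}
Put $b=n_s$, $\theta_0=0$ and $\theta_i=\log b/\log n_i$, so that $0<\theta_1<\dots<\theta_s=1$. For $k\in\bbN$ write $k_i=\lfloor\theta_ik\rfloor$. Following McMullen \cite{McMullen}, a \emph{cube of level $k$} is a subset of $\calA^\bbN$ obtained by prescribing the first $k_i$ digits in each coordinate with $m_j=n_i$, for $1\le i\le s$. Equivalently, one prescribes the $s$ words
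\[
\tau_i\bigl(x|_{k_{i-1}}^{k_i}\bigr),\qquad 1\le i\le s .
\]
We call $(k_{i-1},k_i]$ the $i$-th \emph{window} at level $k$. Two cubes are nested or disjoint. A cube of level $k$ is a union of cylinders of length $k$ and lies in one cylinder of length $k_1$. The cube of level $k$ containing $x$ is denoted by $Q_k(x)$.

Given a gauge $\varphi$, a cube of level $k$ has \emph{cost} $\varphi(b^{-k})$, and $\varphi(\calC)$ is the total cost of a family $\calC$. For $E\subset\calA^\bbN$ and real $r$, set
\[
M_r(E)=\inf\{\varphi(\calC)\colon \calC\text{ covers $E$ by cubes of levels}\ge r\},\qquad M(E)=\lim_{r\to\infty}M_r(E).
\]
The images under $R$ of the cubes of level $k$ are the closed cells of a grid with sides between $b^{-k}$ and $n_1b^{-k}$. Each cell splits into boundedly many sets of diameter at most $b^{-k}$, and a set with diameter in $[b^{-k},b^{1-k})$ meets boundedly many cells. (For a singleton, take $k$ arbitrarily large.) Since $\varphi$ is monotone, it follows that
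\begin{equation}\label{eq:net}
M(E)\approx\calH^\varphi(R(E)).
\end{equation}
For the same reason, $\dimB K$ can be computed by counting the cubes that meet $X$.

We recall the mass distribution principle and Billingsley's lemma \cite{Billingsley} in this setting. For a finite Borel measure $\lambda$ on $\calA^\bbN$, let
\[
D(\lambda,x)=\liminf_{k\to\infty}\frac{-\log\lambda(Q_k(x))}{k\log b}.
\]

\begin{lemma}\label{lem:mass}
Let $E\subset\calA^\bbN$ be a Borel set.
\begin{enumerate}[(i)]
\item If $\lambda(E)>0$ and $\lambda(Q)\le Cb^{-\alpha k}$ for all cubes $Q$ of large level $k$, then $\calH^\alpha(R(E))>0$.
\item $\dimH R(E)\le\sup_{x\in E}D(\lambda,x)$.
\item $\dimH R\mu=\essinf_x D(\mu,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the gauge $r^\alpha$ and \eqref{eq:net}. In (i) we have $M(E)\ge\lambda(E)/C$. For (ii), let $\alpha$ exceed the supremum. Among the cubes $Q$ of levels $k\ge r$ with $\lambda(Q)\ge b^{-\alpha k}$, the maximal ones are disjoint and cover $E$; thus $M_r(E)\le\lambda(\calA^\bbN)$. In (iii), the inequality $\le$ follows from (ii) applied to compact sets of positive measure. If $\alpha$ is below the essential infimum, then any set of positive measure has a subset of positive measure on which $\mu(Q_k(x))\le b^{-\alpha k}$ for all $k$ beyond a fixed level. Applying (i) to the restriction of $\mu$ to this subset gives the inequality $\ge$.
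\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:A}

Define $\gamma$ by $\gamma\log b=\sum_{i=1}^s(\theta_i-\theta_{i-1})h_i$, so that
\begin{equation}\label{eq:gamma}
\prod_{i=1}^s e^{(k_i-k_{i-1})h_i}\approx b^{\gamma k}.
\end{equation}
The first two statements below are the routine part of the theorem, and we argue essentially as in \cite{ZFeng}.

\begin{lemma}\label{lem:box}
The number of cubes of level $k$ meeting $X$ is $\approx b^{\gamma k}$. Hence $\dimB K=\gamma$ and $\calH^\gamma(K)<\infty$.
\end{lemma}

\begin{proof}
Such a cube is given by $s$ words, the $i$-th of which lies in $\calL_{k_i-k_{i-1}}(X_i)$. So \eqref{eq:gamma} gives the upper bound. For large $k$, there are $\approx b^{\gamma k}$ tuples of words $J_i\in\calL_{k_i-k_{i-1}-p}(X_i)$. Lift the $J_i$ to $\calL(X)$ and place the lifts in the $s$ windows by Lemma~\ref{lem:glue}(ii). This assigns to each tuple a cube meeting $X$, and each cube comes from at most $(p+1)^s$ tuples.
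\end{proof}

\begin{proposition}\label{prop:U}
If \eqref{U} holds, then $0<\calH^\gamma(K)<\infty$ and $\dimH R\mu=\dimH K=\dimB K=\gamma$. Thus \eqref{A}, \eqref{B} and \eqref{C} hold.
\end{proposition}

\begin{proof}
A cube $Q$ of level $k$ with words $J_i\in\calL(X_i)$ contains at most $\prod_iN_i(J_i)$ cylinders $[I]$ with $I\in\calL_k(X)$. By \eqref{eq:nu}, \eqref{eq:U} and \eqref{eq:gamma},
\[
\mu(Q)\lesssim e^{-kh}\prod_iN_i(J_i)\approx\prod_i\nu_i(J_i)\approx b^{-\gamma k}.
\]
By Lemma~\ref{lem:mass}(i), $\calH^\gamma(F)>0$ whenever $R\mu(F)>0$. Lemma~\ref{lem:box} gives the rest.
\end{proof}

For the converse we use the Hellinger affinity, familiar from Kakutani's theorem \cite{Kakutani}, and a cover at two scales. Such covers were used for carpets by Kolossv\'ary \cite{Kolossvary}.

\begin{proposition}\label{prop:A}
\eqref{A} implies \eqref{U}.
\end{proposition}

\begin{proof}
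Suppose that \eqref{U} fails. Then $\#\calL_n(X)$ is unbounded, so $h>0$ and $\gamma>0$. By \eqref{eq:U}, $\nu_i\ne\mu_i$ for some $i$. Being ergodic, these two measures are mutually singular. Put
\[
\beta_n=\sum_{J\in\calL_n(X_i)}\sqrt{\mu_i(J)\nu_i(J)} .
\]
For any union $G$ of cylinders of length $n$, the Cauchy--Schwarz inequality gives $\beta_n\le\mu_i(G)^{1/2}+\nu_i(G^c)^{1/2}$. Hence $\beta_n\to0$. Also $\beta_{n+n'}\lesssim\beta_n\beta_{n'}$ by Proposition~\ref{prop:mme} and \eqref{eq:nu}, so $\beta_n\to0$ exponentially fast.

Given a large $k$, let $n=k_i-k_{i-1}$ and
\[
\calG=\{J\in\calL_n(X_i)\colon\mu_i(J)\le\nu_i(J)\},\qquad
E=\bigl\{x\in X\colon\tau_i\bigl(x|_{k_{i-1}}^{k_i}\bigr)\in\calG\bigr\}.
\]
We have $\sum_{J\in\calG}\mu_i(J)\le\beta_n$, so $\#\calG\lesssim\beta_ne^{nh_i}$. By \eqref{eq:gamma}, $E$ meets $\lesssim\beta_nb^{\gamma k}$ cubes of level $k$.

Likewise $\mu(X\setminus E)=\sum_{J\notin\calG}\nu_i(J)\le\beta_n$. Let $l=\lceil k/\theta_1\rceil$. The first window at level $l$ has length $\lfloor\theta_1l\rfloor\ge k$, so the word in it decides whether a point of $X$ lies in $E$. Therefore $X\setminus E$ accounts for $\lesssim\beta_ne^{\lfloor\theta_1l\rfloor h}$ such words, and meets $\lesssim\beta_nb^{\gamma l}$ cubes of level $l$.

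For the gauge $r^{\gamma-\varepsilon}$, these two families cover $X$ at cost $\lesssim\beta_nb^{\varepsilon l}$. Since $n\approx k\approx l$, the cost tends to $0$ if $\varepsilon>0$ is small. Thus $\dimH K\le\gamma-\varepsilon<\dimB K$.
\end{proof}

Theorem~\ref{thm:main}(i) follows from Propositions~\ref{prop:A} and \ref{prop:U}.

\section{Proof of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:all}}\label{sec:B}

In view of Propositions~\ref{prop:U} and \ref{prop:A}, both results reduce to the following.

\begin{proposition}\label{prop:B}
\eqref{B} implies \eqref{U}.
\end{proposition}

Throughout this section $\varphi$ is a gauge as in \eqref{B}, so $0<M(X)<\infty$ by \eqref{eq:net}. Fix $\rho>1$ with $\rho\theta_{i-1}<\theta_i$ for all $i$, and let $\calQ_j$ be the family of cubes with levels in $[\rho^j,\rho^{j+1})$.

\subsection{Mass and cost}
We first show that, up to a summable error, cubes from $\calQ_j$ cannot cover much mass at small cost. The first half of the proof is a finite-scale version of the translation argument in \cite[Proposition 2]{Peres} and \cite[Lemma 5.1]{ZFeng}.

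\begin{lemma}\label{lem:cost}
There are $\varepsilon_j\ge0$ with $\sum_j\varepsilon_j<\infty$ such that, for all large $j$ and all $\calC\subset\calQ_j$,
\[
\mu\Bigl(\bigcup\calC\Bigr)\lesssim\varphi(\calC)+\varepsilon_j .
\]
\end{lemma}

\begin{proof}
Fix an integer $q$ with $\theta_1\rho^{q-1}\ge1$. Put $u=\rho^j$, $v=\rho^{j+q}$ and $n=\lfloor\rho^{j+1}\rfloor$. Then $Y=\bigcup\calC$ is a union of cylinders of length $n$. Each cube of level at least $v$ lies in a single such cylinder, so $M_v$ is additive over these cylinders.

Let $I,I'\in\calL_n(X)$. By Lemma~\ref{lem:glue}(i), $X\cap[I']$ is covered by the images of $X\cap[I]$ under the maps $x\mapsto I'\sigma^{n+w}x$, $0\le w\le p$. These maps move digits at most $p$ places to the left, so each sends a cube into at most $(\#\calA)^p$ cubes of the same level. Hence $M_v(X\cap[I'])\lesssim M_v(X\cap[I])$. Summing over $I'$ gives
\[
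M_v(X\cap[I])\gtrsim M_v(X)/\#\calL_n(X)\approx\mu(I)M_v(X).
\]
For large $j$ we have $M_v(X)\ge M(X)/2$, and summing over $[I]\subset Y$ yields $M_v(X\cap Y)\gtrsim\mu(Y)$.

On the other hand, covering $Y$ by $\calC$ shows that
\[
M_u(X)\le\varphi(\calC)+M_v(X\setminus Y)=\varphi(\calC)+M_v(X)-M_v(X\cap Y).
\]
So the lemma holds with $\varepsilon_j=M_{\rho^{j+q}}(X)-M_{\rho^j}(X)$. The sum of these numbers telescopes and is at most $qM(X)$.
\end{proof}

\subsection{Replacing a word}
Fix $i$ and two words $J,J'\in\calL_\ell(X_i)$. Let $T_j$ be the set of integers $t$ with
\[
\theta_{i-1}\rho^{j+1}\le t\le\theta_i\rho^j-\ell .
\]
Say that $x$ \emph{reads $J$ at $t$} if $\tau_i(x|_t^{t+\ell})=J$. For $t\in T_j$, the interval $(t,t+\ell]$ lies in the $i$-th window of every cube in $\calQ_j$. So either all points of such a cube read $J$ at $t$, or none does.

\begin{lemma}\label{lem:replace}
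Let $j$ be large and $t\in T_j$. If all cubes of $\calC\subset\calQ_j$ read $J$ at $t$, then
\[
\frac{N_i(J')}{N_i(J)}\,\mu\Bigl(\bigcup\calC\Bigr)\lesssim\varphi(\calC)+\varepsilon_j .
\]
\end{lemma}

\begin{proof}
For $I'\in\calL(X)$ with $\tau_iI'=J'$, and words $W,W'$ of length at most $p$, consider the map
\[
x\longmapsto x|_0^t\;W\,I'\,W'\;\sigma^{t+\ell}x .
\]
It moves no digit to the left, so it sends each $Q\in\calC$ into one cube of the same level $k$. That cube does not depend on $I'$. Indeed, changing $I'$ affects only coordinates erased by $\tau_i$, at positions beyond $t\ge k_{i-1}$, and a cube of level $k$ does not prescribe these digits. Since there are boundedly many pairs $(W,W')$, the family $\calC'\subset\calQ_j$ of all cubes so obtained satisfies $\varphi(\calC')\lesssim\varphi(\calC)$.

Fix $n\ge\rho^{j+1}$. The set $\bigcup\calC$ contains $\approx e^{nh}\mu(\bigcup\calC)$ cylinders $[UIV]$ with $UIV\in\calL_n(X)$, $|U|=t$ and $|I|=\ell$. Here $\tau_iI=J$, so each pair $(U,V)$ occurs at most $N_i(J)$ times. For each pair that occurs and each of the $N_i(J')$ words $I'$, choose $W,W'$ of length at most $p$ with $UWI'W'V\in\calL(X)$. The cylinder $[UWI'W'V]$ is the image of $[UIV]$ under the corresponding map, so it lies in $\bigcup\calC'$. Its mass is $\approx e^{-nh}$. Those of these cylinders that share the same $(|W|,|W'|)$ are disjoint, so no point lies in more than $(p+1)^2$ of them. Consequently
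\[
\mu\Bigl(\bigcup\calC'\Bigr)\gtrsim\frac{N_i(J')}{N_i(J)}\,\mu\Bigl(\bigcup\calC\Bigr).
\]
Now apply Lemma~\ref{lem:cost} to $\calC'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $\delta=\nu_i(J)>0$. The interval $T_j$ lies in $[0,\rho^j]$, and its length is asymptotic to $(\theta_i-\rho\theta_{i-1})\rho^j$. By Birkhoff's theorem, for $\mu$-a.e.\ $x$ the proportion of $t\in T_j$ at which $x$ reads $J$ tends to $\delta$. Let $G$ be the set of $x\in X$ for which this proportion lies in $[\delta/2,2\delta]$ for all $j\ge j_0$. If $j_0$ is large, then $\mu(G)\ge1/2$.

Cover $G$ by cubes of levels at least $\rho^{j_0}$, each meeting $G$, at total cost at most $2M(X)$. Let $\calC_j$ consist of the members of this cover in $\calQ_j$. Each of them reads $J$ at a proportion between $\delta/2$ and $2\delta$ of the positions $t\in T_j$. Apply Lemma~\ref{lem:replace} to the cubes of $\calC_j$ that read $J$ at $t$, and average over $t\in T_j$:
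\[
\frac{N_i(J')}{N_i(J)}\cdot\frac\delta2\,\mu\Bigl(\bigcup\calC_j\Bigr)\lesssim2\delta\,\varphi(\calC_j)+\varepsilon_j .
\]
Summing over $j\ge j_0$, we get
\[
\frac{N_i(J')}{N_i(J)}\cdot\frac\delta4\lesssim4\delta M(X)+\sum_{j\ge j_0}\varepsilon_j .
\]
Let $j_0\to\infty$ and cancel $\delta$. The result is $N_i(J')\lesssim N_i(J)$, which is \eqref{U}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(iii)}\label{sec:C}

By Theorem~\ref{thm:all} and Proposition~\ref{prop:U}, it remains to show that \eqref{C} implies \eqref{U} when $s\le2$. For $s=1$, condition \eqref{U} always holds because $N_1\equiv1$. So let $s=2$, and write $\theta,\tau,\nu,N$ for $\theta_1,\tau_2,\nu_2,N_2$.

The next lemma applies McMullen's weights \cite{McMullen} to words of length $n$, an idea that goes back to \cite{KPsofic}.

\begin{lemma}\label{lem:Z}
The sums $Z_n=\sum_{J\in\calL_n(X_2)}N(J)^\theta$ satisfy $Z_n\le(p+1)\,b^{(n+p)\dimH K}$.
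\end{lemma}

\begin{proof}
We may assume $Z_n>p+1$. Let $I_1,I_2,\dots$ be independent random words of $\calL_n(X)$ with $\bbP(I_j=I)=N(\tau I)^{\theta-1}/Z_n$, so that $\bbP(\tau I_j=J)=N(J)^\theta/Z_n$. By Lemma~\ref{lem:glue}(ii), place them in blocks of length $L=n+p$ to form a random point $x\in X$. For $r\in\bbN$ and $r'=\lfloor\theta r\rfloor$, let
\[
S_r=(I_1,\dots,I_{r'},\tau I_{r'+1},\dots,\tau I_r).
\]
By the law of large numbers, the value taken by $S_r$ almost surely has probability
\[
Z_n^{-r}\prod_{j\le r}N(\tau I_j)^{\theta}\prod_{j\le r'}N(\tau I_j)^{-1}=Z_n^{-r}e^{o(r)}.
\]
Given $z\in(p+1,Z_n)$, there are therefore $r_0$ and an event $G$ with $\bbP(G)>0$ on which this probability is at most $z^{-r}$ for all $r\ge r_0$.

A cube $Q$ with level in $[rL,(r+1)L)$ prescribes the first $r'$ blocks of $x$ and the $\tau$-images of the first $r$ blocks. It is thus compatible with at most $(p+1)^r$ values of $S_r$. For $r\ge r_0$ this gives $\bbP(G\cap\{x\in Q\})\le((p+1)/z)^r$. By Lemma~\ref{lem:mass}(i), $b^{L\dimH K}\ge z/(p+1)$. Let $z\uparrow Z_n$.
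\end{proof}

The comparison of entropy with a partition sum in the following proof is in the spirit of Bowen's uniqueness argument \cite{Bowen}.

\begin{proposition}\label{prop:C}
If $s=2$, then \eqref{C} implies \eqref{U}.
\end{proposition}

\begin{proof}
Let $H_n=-\sum_{|J|=n}\nu(J)\log\nu(J)$, and let $a=\lim H_n/n=\inf H_n/n$ be the entropy of $\nu$. The partition into cubes of level $k$ has $\mu$-entropy at most $\log\#\calL_{k_1}(X)+H_{k-k_1}$. So \eqref{C}, Lemma~\ref{lem:mass}(iii) and Fatou's lemma give
\[
\dimH K=\dimH R\mu\le\int D(\mu,x)\,d\mu(x)\le\frac{\theta h+(1-\theta)a}{\log b}.
\]
With Lemma~\ref{lem:Z} and \eqref{eq:nu}, this yields $\sum_{|J|=n}\nu(J)^\theta\lesssim e^{n(1-\theta)a}$. For $J\in\calL(X_2)$ and $y\in X_2$ define
\[
f(J)=\bigl(e^{|J|a}\nu(J)\bigr)^{\theta-1},\qquad g(J)=\nu(J)f(J),\qquad f_n(y)=f(y|_0^n).
\]
Then, for some constant $C$ and all $n\ge0$,
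\begin{equation}\label{eq:moments}
\int f_n\,d\nu=\sum_{|J|=n}g(J)\le C,\qquad \int\log f_n\,d\nu=(1-\theta)(H_n-na)\ge0 .
\end{equation}
Since $0<\theta<1$, \eqref{eq:nu} also shows that, for $UJV\in\calL(X_2)$,
\begin{equation}\label{eq:mult}
g(UJV)\lesssim g(U)g(J)g(V),\qquad f(UJV)\gtrsim f(U)f(J)f(V).
\end{equation}
It suffices to prove $f\approx1$, for then $N(J)\approx e^{|J|(h-a)}$.

\emph{Lower bound.} By \eqref{eq:moments}, $\int(\log f_n)^-d\nu\le\int(\log f_n)^+d\nu\le C$. Hence $f_n\ge e^{-2C}$ on a set of measure at least $1/2$. Fix $J$, and let $A_n(y)$ be the proportion of $t\in\{0,\dots,n-|J|\}$ with $\sigma^ty\in[J]$. By Birkhoff's theorem, for large $n$ we have $A_n\ge\nu(J)/2$ on a set of measure at least $3/4$. Using \eqref{eq:mult} and \eqref{eq:moments}, we obtain
\[
\tfrac18e^{-2C}\nu(J)\le\int f_nA_n\,d\nu\le\max_t\sum_{\substack{UJV\in\calL_n(X_2)\\|U|=t}}g(UJV)\lesssim g(J).
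\]
That is, $f(J)\gtrsim1$.

\emph{Upper bound.} The lower bound and \eqref{eq:mult} give $f(UJV)\gtrsim f(J)$. By ergodicity, $\nu$-a.e.\ $y$ contains $J$, and so $\liminf_nf_n(y)\gtrsim f(J)$. Fatou's lemma and \eqref{eq:moments} now give $f(J)\lesssim1$.
\end{proof}

\section{Examples}\label{sec:ex}

We prove Theorem~\ref{thm:main}(iv). The first sponge is \cite[Example 7.1]{ZFeng}. We verify its properties directly, with the kind of averaging used in \cite{McMullen,KP}.

\begin{example}\label{ex:3}
Let $\Lambda=\diag(64,16,8)$, so that $\theta_1=1/2$ and $\theta_2=3/4$. Let $X=\calD^\bbN$, where
\[
\calD=\{(0,0,0),\ (0,1,0),\ (0,2,0),\ (0,3,0),\ (0,0,1),\ (1,0,1)\}.
\]
Then $\mu$ is the uniform Bernoulli measure. A digit with last coordinate $u\in\{0,1\}$ lies in a $\tau_2$-fiber of size $2^u$ and in a $\tau_3$-fiber of size $2^{2-u}$. Thus $N_3(0^n)=4^n$ and $N_3(1^n)=2^n$. So \eqref{U} fails, and with it \eqref{A}.

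For $x\in X$, let $S(n)$ be the sum of the last coordinates of $x_1,\dots,x_n$. Then
\[
\mu(Q_k(x))=6^{-k}\,4^{k-k_2}\,2^{\Delta_k}\approx18^{-k/2}\,2^{\Delta_k},\qquad \Delta_k=2S(k_2)-S(k_1)-S(k).
\]
Almost surely $S(n)/n\to1/3$, and so $\Delta_k/k\to0$. For an arbitrary $x\in X$, let $\omega=\limsup S(n)/n$. Since $k_2=\lfloor3k/4\rfloor$ takes every positive integer value, we can let $k\to\infty$ along a sequence with $S(k_2)/k_2\to\omega$. This gives
\[
\limsup_{k\to\infty}\Delta_k/k\ge\tfrac32\omega-\tfrac12\omega-\omega=0 .
\]
Hence $D(\mu,x)\le\log18/\log64$ for every $x\in X$, with equality almost everywhere. By Lemma~\ref{lem:mass}, $\dimH K\le\log18/\log64=\dimH R\mu$. So \eqref{C} holds.
\end{example}

\begin{example}
Let $d\ge s\ge3$. In front of the three coordinates of Example~\ref{ex:3}, add $d-3$ coordinates with eigenvalues at least $64$, chosen so that there are $s$ distinct eigenvalues in all. Allow every digit in the new coordinates. The fibers over $0^n$ and $1^n$ in the last coordinate still have ratio $2^n$, so \eqref{U} and \eqref{A} fail. The mass of each cube of level $k$ is multiplied by a factor $\approx8^{-(d-3)k}$. Thus $D(\mu,x)$ increases by $d-3$ at every point, and \eqref{C} holds as before.
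\end{example}

\begin{thebibliography}{99}

\bibitem{Bedford}
T.~Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick, 1984.

\bibitem{Billingsley}
P.~Billingsley, \emph{Ergodic theory and information}, Wiley, New York, 1965.

\bibitem{Bowen}
R.~Bowen, Some systems with unique equilibrium states, \emph{Math. Systems Theory} \textbf{8} (1974), 193--202.

\bibitem{DJFeng}
D.-J.~Feng, Equilibrium states for factor maps between subshifts, \emph{Adv. Math.} \textbf{226} (2011), 2470--2502.

\bibitem{ZFeng}
Z.~Feng, On the coincidence of the Hausdorff and box dimensions for some affine-invariant sets, arXiv:2405.03213, 2024.

\bibitem{Furstenberg}
H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} \textbf{1} (1967), 1--49.

\bibitem{Kakutani}
S.~Kakutani, On equivalence of infinite product measures, \emph{Ann. of Math. (2)} \textbf{49} (1948), 214--224.

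\bibitem{KPsofic}
R.~Kenyon and Y.~Peres, Hausdorff dimensions of sofic affine-invariant sets, \emph{Israel J. Math.} \textbf{94} (1996), 157--178.

\bibitem{KP}
R.~Kenyon and Y.~Peres, Measures of full dimension on affine-invariant sets, \emph{Ergodic Theory Dynam. Systems} \textbf{16} (1996), 307--323.

\bibitem{Kolossvary}
I.~Kolossv\'ary, On the intermediate dimensions of Bedford--McMullen carpets, arXiv:2006.14366, 2020.

\bibitem{LG}
S.~P.~Lalley and D.~Gatzouras, Hausdorff and box dimensions of certain self-affine fractals, \emph{Indiana Univ. Math. J.} \textbf{41} (1992), 533--568.

\bibitem{McMullen}
C.~McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} \textbf{96} (1984), 1--9.

\bibitem{Parry}
W.~Parry, Intrinsic Markov chains, \emph{Trans. Amer. Math. Soc.} \textbf{112} (1964), 55--66.

\bibitem{Peres}
Y.~Peres, The self-affine carpets of McMullen and Bedford have infinite Hausdorff measure, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 513--526.

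\bibitem{QW}
H.~Qiu and Q.~Wang, Critical Hausdorff measure for higher-dimensional Bedford--McMullen subshifts, arXiv:2609.29642, 2026.

\end{thebibliography}

\end{document}
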